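\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{A short proof of the central limit theorem for the $L^3$ modulus of
continuity of Brownian local time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the mixed normal limit theorem for the integral of
the cubed spatial increments of Brownian local time. Tanaka's formula writes
each increment as a martingale in time plus a small term, and the martingales
attached to disjoint intervals are orthogonal. One second moment estimate,
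drawn from this orthogonality, controls the error terms. Only textbook It\^o
calculus is used.
\end{abstract}

\section{Introduction}

Write $L_t^x$ for the jointly continuous local time of a standard real
Brownian motion $B$, and let $\eta$ be a standard normal variable independent
of $B$. Chen, Li, Marcus and Rosen \cite{CLMR} showed that, as $h\downarrow0$,
\begin{equation}\label{square}
h^{-3/2}\Big(\int_\R (L_t^{x+h}-L_t^x)^2dx-4th\Big)
\overset{\mathcal L}{\longrightarrow}
\Big(\frac{64}{3}\int_\R (L_t^x)^2dx\Big)^{1/2}\eta .
\end{equation}
They computed moments, and proofs by stochastic calculus followed in
\cite{HN1,R1}. This note concerns the analogous result for
\[
F_t^h=\int_\R (L_t^{x+h}-L_t^x)^3dx ,
\]
which we prove jointly with the Brownian path.

\begin{theorem}\label{main}
Fix $t>0$. As $h\to0$,
\[
\big(B,\;h^{-2}F_t^h\big)\overset{\mathcal L}{\longrightarrow}
\Big(B,\;8\sqrt3\,\Big(\int_\R (L_t^x)^3dx\Big)^{1/2}\eta\Big).
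\]
\end{theorem}

Rosen \cite{R2} obtained the limit of $h^{-2}F_t^h$ by the method of moments.
Hu and Nualart \cite{HN2} derived it from the Clark--Ocone formula, with the
help of backward It\^o integrals and the derivative of the self-intersection
local time. Two later proofs work in the space variable and cover more general
functionals. Campese \cite{C} treats all integer powers through iterated
integrals, and Campese, Lengert and Podolskij \cite{CLP} treat smooth
functions of the increments by blocking and high-frequency limit theory. Both
rest on Perkins' theorem \cite{P} that $x\mapsto L_t^x$ is a semimartingale.

The proof below needs none of these tools. Up to a small term,
$L_t^{x+h}-L_t^x$ is the value of a martingale that moves only while $B$ is in
$(x,x+h]$. The third Hermite polynomial of this martingale and its bracket is
again a martingale, and its integral in $x$ is the main part of $F_t^h$. Three
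quantities remain to be controlled: the remainder, the covariation with $B$,
and the fluctuation of the quadratic variation. Each is a spatial average of
martingales that are orthogonal at distance $2h$, multiplied by random weights
that converge. Such an average tends to zero whatever the dependence between
the weights and the martingales, and no rate of convergence of the weights is
needed (Lemma \ref{average}).

Several ingredients come from earlier work. The study of spatial increments
through Tanaka's formula and orthogonal martingales goes back to Bouleau and
Yor \cite{BY} and Yor \cite{Y}. The use of Hermite polynomials in this
problem, and the cancellation (\ref{cancel}) below, are taken from Campese
\cite{C}, who applies them to the martingale part of $x\mapsto L_t^x$. The
final reduction to two bracket conditions is the one used in
\cite{HN1,R1,HN2}. What we add is to form the Hermite martingales in the time
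variable and to treat all three errors by Lemma \ref{average}. The same
argument gives (\ref{square}) and Campese's theorem for higher powers, as we
show at the end of Section 4.

Section 2 fixes notation and proves the averaging lemma. Section 3 contains
two identities from It\^o calculus, and Section 4 deduces Theorem \ref{main}.
The standard martingale limit theorem used in the last step is proved in the
Appendix.

\section{Preliminaries on stochastic calculus}

Since $F_t^{-h}=-F_t^h$ and $\eta$ is symmetric, we may take $0<h\le1$. Limits
are taken as $h\downarrow0$, the time $t$ is fixed, and $(\mathcal F_s)$ is
the completed filtration of $B$. Constants do not depend on $h$ or $x$. We use
the occupation formula and Tanaka's formula (see \cite[Chapter VI]{RY}):
\begin{gather*}
\int_0^s f(B_r)dr=\int_\R f(x)L_s^xdx,\\
\tfrac12L_s^x=(B_s-x)^+-(-x)^+-\int_0^s\ind_{\{B_r>x\}}dB_r .
\end{gather*}
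The strong Markov property at the hitting time $T_x$ of $x$ gives
\begin{equation}\label{moments}
\E (L_t^x)^p\le \PP(T_x\le t)\,\E(L_t^0)^p\le c_pe^{-|x|},\qquad p\ge1 .
\end{equation}

A \emph{family} is a jointly measurable collection
$X=\{X_s^x:\,0\le s\le t,\ x\in\R\}$ of processes that are adapted and
continuous in $s$. Families depend on $h$, which we omit from the notation.
Call $X$ \emph{tame} if for every $p\ge2$
\[
\E\sup_{s\le t}|X_s^x|^p\le c_pe^{-|x|}.
\]
Sums and products of tame families are tame. If $X$ is tame and $X_s^x$
converges for almost every $(\omega,x)$, then $X_s$ converges in
$L^p(\Omega\times\R)$ for all $1\le p<\infty$, by uniform integrability in
$\omega$ and dominated convergence in $x$. Call $X$ \emph{localized} if it is
tame and
\[
X_s^x=\int_0^s\theta_r^xdB_r,\qquad\text{where $\theta_r^x=0$ unless
$B_r\in(x,x+2h]$.}
\]

\begin{lemma}\label{average}
Fix $s\le t$. Let $X$ be localized, and let $G$ be a tame family such that
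$G_s^x$ converges for almost every $(\omega,x)$. Then
\begin{equation}\label{av1}
\int_\R X_s^xG_s^x\,dx\to0\quad\text{in }L^1(\Omega).
\end{equation}
If in addition each process $G^x$ is nondecreasing and starts at $0$, then
\begin{equation}\label{av2}
\int_\R\Big(\int_0^sX_r^x\,dG_r^x\Big)dx\to0\quad\text{in }L^1(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
By It\^o's isometry, $\E[X_s^xX_s^y]=0$ when $|x-y|\ge2h$. Hence, for any
interval $I$, bounded or not,
\begin{equation}\label{variance}
\E\Big(\int_IX_s^xdx\Big)^2\le
\iint_{|x-y|<2h}\frac{\E(X_s^x)^2+\E(X_s^y)^2}{2}\,dx\,dy\le ch .
\end{equation}
The linear maps $\Lambda_hg=\int_\R X_s^x\,g(x)\,dx$ from
$L^2(\Omega\times\R)$ to $L^1(\Omega)$ are bounded uniformly in $h$, by the
Cauchy--Schwarz inequality. By (\ref{variance}), $\Lambda_hg\to0$ when
$g=\xi\ind_I$ with $\xi\in L^2(\Omega)$ and $I$ a bounded interval. These
functions span a dense subspace, so $\Lambda_hg\to0$ for every $g$. As $G_s$
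converges in $L^2(\Omega\times\R)$, we obtain $\Lambda_hG_s\to0$, which is
(\ref{av1}).

For (\ref{av2}), integrate by parts:
\[
\int_0^sX_r^xdG_r^x=X_s^xG_s^x-\int_0^sG_r^xdX_r^x .
\]
This identity bounds the last term by $2G_t^x\sup_{r\le t}|X_r^x|$, so
$\int G\,dX$ is localized. Apply (\ref{av1}) to the first term on the right,
and (\ref{variance}) with $I=\R$ to the second.
\end{proof}

\section{Stochastic integral representations}

Define
\begin{gather*}
M_s^x=\frac1{\sqrt h}\int_0^s\ind_{(x,x+h]}(B_r)dB_r,\qquad
A_s^x=\langle M^x\rangle_s=\frac1h\int_x^{x+h}L_s^ydy,\\
R_s^x=\frac1h\int_0^{B_s}\ind_{(x,x+h]}(y)dy ,
\end{gather*}
where the last integral is oriented. Subtracting Tanaka's formulas at $x+h$
and $x$ gives
\begin{equation}\label{tanaka}
L_s^{x+h}-L_s^x=2\sqrt h\,\big(M_s^x-\sqrt h\,R_s^x\big).
\end{equation}
We use the jointly continuous version of $M$ given by this formula. The family
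$A$ is tame by (\ref{moments}) and Jensen's inequality, and so is $M$ by the
Burkholder--Davis--Gundy inequality. The family $R$ is tame because
$|R_s^x|\le1$ and $R_s^x=0$ for $|x|>1+|B_s|$. By It\^o's formula, the Hermite
polynomials
\[
Y=M^2-A=2\int M\,dM,\qquad Z=M^3-3MA=3\int Y\,dM
\]
are localized families. Here and below, integrals without limits are taken in
time from $0$, with $x$ fixed. Set
\[
N_s^h=\frac1{\sqrt h}\int_\R Z_s^xdx
=\int_0^s\Big(\frac3h\int_\R Y_r^x\,\ind_{(x,x+h]}(B_r)\,dx\Big)dB_r .
\]
The second equality is the stochastic Fubini theorem, which applies because
$\int_\R(\E\langle Z^x\rangle_t)^{1/2}dx<\infty$.

\begin{proposition}\label{decomposition}
Almost surely,
\[
\frac{F_t^h}{h^2}=8N_t^h-24\int_\R Y_t^xR_t^xdx
+24\sqrt h\int_\R M_t^x(R_t^x)^2dx-8h\int_\R(R_t^x)^3dx .
\]
\end{proposition}

\begin{proof}
The function $x\mapsto A_t^x$ is $C^1$, has compact support, and has
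derivative $h^{-1}(L_t^{x+h}-L_t^x)$. Therefore
\begin{equation}\label{cancel}
\int_\R(L_t^{x+h}-L_t^x)A_t^x\,dx=0 .
\end{equation}
By (\ref{tanaka}) and (\ref{cancel}),
\[
\frac{F_t^h}{h^2}=\frac8{\sqrt h}\int_\R
\Big[(M_t^x-\sqrt hR_t^x)^3-3(M_t^x-\sqrt hR_t^x)A_t^x\Big]dx .
\]
The integrand equals $Z-3\sqrt h\,YR+3hMR^2-h^{3/2}R^3$, evaluated at $(t,x)$.
\end{proof}

Next we compute the covariation of $Z$ at two nearby points. Fix $u\in[0,1]$,
write $\wt X^x=X^{x+uh}$ for any family $X$, and put
\[
C_s^x=\langle M^x,\wt M^x\rangle_s=\frac1h\int_{x+uh}^{x+h}L_s^ydy .
\]
Since $0\le C\le A$, the family $C$ is tame. It is also nondecreasing in time.

\begin{lemma}\label{bracket}
The families $P=M\wt M-C$ and $Q=Y\wt Y-4CP-2C^2$ are localized, and
\[
\langle Z,\wt Z\rangle=6C^3+18\int P\,d(C^2)+9\int Q\,dC .
\]
\end{lemma}

\begin{proof}
Both families are tame, being sums of products of tame families. The
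martingales $M^x$ and $\wt M^x$ move only while $B\in(x,x+2h]$, so
$P=\int M\,d\wt M+\int\wt M\,dM$ is localized. Next,
\[
\langle Y,\wt Y\rangle=4\int(P+C)\,dC=4CP+2C^2-4\int C\,dP .
\]
Thus $Q=\int Y\,d\wt Y+\int\wt Y\,dY-4\int C\,dP$ is localized too. Finally,
\[
\langle Z,\wt Z\rangle=9\int Y\wt Y\,dC=9\int(2C^2+4CP+Q)\,dC ,
\]
which is the stated formula.
\end{proof}

\section{Proof of Theorem \ref{main}}

By continuity of the local time, $A_s^x\to L_s^x$ and $C_s^x\to(1-u)L_s^x$.
Also, $R_t^x$ converges whenever $x\notin\{0,B_t\}$. So each of $A$, $C$,
$C^2$ and $R$ can serve as the weight $G$ in Lemma \ref{average}, the first
three in both of its parts.

\medskip
\textit{Step 1. The remainder.} In Proposition \ref{decomposition}, the
integral of $YR$ tends to zero by (\ref{av1}). The integrals of $MR^2$ and
$R^3$ are bounded in $L^1(\Omega)$, because these families are tame. Hence
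\[
h^{-2}F_t^h-8N_t^h\to0\quad\text{in }L^1(\Omega).
\]

\textit{Step 2. The covariation with $B$.} We have
$\langle M^x,B\rangle=\sqrt h\,A^x$. By (\ref{av2}), for every $s\le t$,
\[
\langle N^h,B\rangle_s=3\int_\R\Big(\int_0^sY_r^xdA_r^x\Big)dx\to0
\quad\text{in }L^1(\Omega).
\]

\textit{Step 3. The quadratic variation.} Since $\langle Z^x,Z^y\rangle=0$ for
$|x-y|\ge h$, symmetry and the substitution $y=x+uh$ give
\[
\langle N^h\rangle_t=\frac1h\iint_{\R^2}\langle Z^x,Z^y\rangle_t\,dx\,dy
=2\int_0^1S_h(u)\,du,
\]
where $S_h(u)=\int_\R\langle Z^x,Z^{x+uh}\rangle_t\,dx$. For fixed $u$,
integrate the formula of Lemma \ref{bracket} in $x$. Its last two terms vanish
in the limit by (\ref{av2}), so
\[
S_h(u)\to6(1-u)^3\int_\R(L_t^x)^3dx\quad\text{in }L^1(\Omega).
\]
From $2|\langle Z,\wt Z\rangle|\le\langle Z\rangle+\langle\wt Z\rangle$ we get
$\E|S_h(u)|\le\int_\R\E(Z_t^x)^2dx\le c$, uniformly in $u$ and $h$. Dominated
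convergence in $u$ now yields
\[
\langle N^h\rangle_t\to3\int_\R(L_t^x)^3dx\quad\text{in }L^1(\Omega).
\]

\textit{Step 4. Conclusion.} By Steps 2 and 3 and Lemma \ref{clt} in the
Appendix,
\[
(B,N_t^h)\overset{\mathcal L}{\longrightarrow}
\Big(B,\Big(3\int_\R(L_t^x)^3dx\Big)^{1/2}\eta\Big).
\]
Together with Step 1, this proves Theorem \ref{main}.\ \rule{0.5em}{0.5em}

\bigskip
\noindent\textbf{Remark (other powers).} Define the polynomials $H_q$ by
$e^{\lambda m-\lambda^2a/2}=\sum_q\lambda^qH_q(m,a)/q!$. For $q\ge1$ the
family $Z_q=H_q(M,A)=q\int Z_{q-1}dM$ is localized, and
\[
\langle Z_q,\wt Z_q\rangle=q!\,C^q+\sum_{k=0}^{q-1}C^kP_{q,k}
\]
with localized families $P_{q,k}$. This is clear for $q=1$. If it holds for
$q$, then $Z_q\wt Z_q$ has the same form, since it differs from the bracket by
a localized family. The case $q+1$ then follows from
\begin{gather*}
\langle Z_{q+1},\wt Z_{q+1}\rangle=(q+1)^2\int Z_q\wt Z_q\,dC,\\
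(k+1)\int C^kX\,dC=C^{k+1}X-\int C^{k+1}dX .
\end{gather*}
For $q\ge2$, Steps 1 and 2 apply with $Z_q$ and $Z_{q-1}$ in place of $Z$ and
$Y$, using $H_q(M-\sqrt hR,A)=\sum_k\binom qk(-\sqrt hR)^kZ_{q-k}$. In Step 3
the terms $C^kP_{q,k}$ disappear by (\ref{av1}) and (\ref{variance}), and the
constant $3$ becomes $2q!/(q+1)$. By (\ref{tanaka}) we recover the main
theorem of \cite{C}, which for $q=2$ is (\ref{square}):
\[
h^{-\frac{q+1}2}\int_\R H_q\big(L_t^{x+h}-L_t^x,\,4hA_t^x\big)dx
\overset{\mathcal L}{\longrightarrow}
\Big(\frac{2^{2q+1}q!}{q+1}\int_\R(L_t^x)^qdx\Big)^{1/2}\eta .
\]

\section{Appendix}

The following is a standard limit theorem for continuous martingales; compare
\cite[Chapter XIII, Section 2]{RY} and \cite[Theorem IX.7.3]{JS}. We include a
proof by the usual exponential martingale argument.

\begin{lemma}\label{clt}
Let $N^h$ be continuous $(\mathcal F_s)$-local martingales on $[0,t]$ that
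start at $0$. Suppose that, in probability,
$\langle N^h\rangle_t\to\Sigma<\infty$ and $\langle N^h,B\rangle_s\to0$ for
each $s\le t$. Then $(B,N_t^h)$ converges in law to $(B,\sqrt\Sigma\,\eta)$.
\end{lemma}

\begin{proof}
By conditioning on $\mathcal F_t$, it suffices to show that
\begin{equation}\label{stable}
\E\big[\xi e^{i\lambda N_t^h}\big]\to\E\big[\xi e^{-\lambda^2\Sigma/2}\big]
\end{equation}
for $\lambda\in\R$ and bounded $\mathcal F_t$-measurable $\xi$. Since
\[
|\langle N^h,B\rangle_s-\langle N^h,B\rangle_r|^2\le|s-r|\,\langle N^h\rangle_t,
\]
we have $\sup_{s\le t}|\langle N^h,B\rangle_s|\to0$ in probability. So if
$N^h$ is stopped when its bracket reaches $K$, the hypotheses still hold, with
$\Sigma\wedge K$ in place of $\Sigma$. Stopping changes $N_t^h$ on an event
whose probability has upper limit at most $\PP(\Sigma\ge K)$. As $K$ can be
taken arbitrarily large, we may assume that $\langle N^h\rangle_t\le K$.

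Let $f$ be a deterministic real step function, and set
$W=\lambda N^h+\int f\,dB$. Then $\langle W\rangle_t$ is bounded uniformly in
$h$ and tends in probability to $\lambda^2\Sigma+\int_0^tf^2ds$. The local
martingale $\exp(iW+\frac12\langle W\rangle)$ is bounded, so it has mean one.
For $\xi=\exp(i\int_0^tf\,dB)$ it follows that
\[
\E\big[\xi\,e^{i\lambda N_t^h+\lambda^2\Sigma/2}\big]\to
\exp\Big(-\frac12\int_0^tf^2ds\Big)=\E\xi .
\]
These variables $\xi$ span a dense subspace of $L^2(\mathcal F_t)$, and the
factor multiplying $\xi$ is uniformly bounded. The convergence to $\E\xi$
therefore holds for all $\xi\in L^2(\mathcal F_t)$. Replacing $\xi$ by
$\xi e^{-\lambda^2\Sigma/2}$ gives (\ref{stable}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BY} N. Bouleau and M. Yor. Sur la variation quadratique des temps
locaux de certaines semimartingales. \emph{C. R. Acad. Sci. Paris S\'er. I}
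\textbf{292} (1981), 491--494.

\bibitem{C} S. Campese. A limit theorem for moments in space of the increments
of Brownian local time. \emph{Ann. Probab.} \textbf{45} (2017), 1512--1542.

\bibitem{CLP} S. Campese, N. Lengert and M. Podolskij. Limit theorems for
general functionals of Brownian local times. \emph{Electron. J. Probab.}
\textbf{29} (2024), no. 128, 1--18.

\bibitem{CLMR} X. Chen, W. V. Li, M. B. Marcus and J. Rosen. A CLT for the
$L^2$ modulus of continuity of Brownian local time. \emph{Ann. Probab.}
\textbf{38} (2010), 396--438.

\bibitem{HN1} Y. Hu and D. Nualart. Stochastic integral representation of the
$L^2$ modulus of Brownian local time and a central limit theorem.
\emph{Electron. Commun. Probab.} \textbf{14} (2009), 529--539.

\bibitem{HN2} Y. Hu and D. Nualart. Central limit theorem for the modulus of
continuity of the Brownian local time in $L^3(\R)$. arXiv:0912.2400. Published
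as: Central limit theorem for the third moment in space of the Brownian local
time increments. \emph{Electron. Commun. Probab.} \textbf{15} (2010),
396--410.

\bibitem{JS} J. Jacod and A. N. Shiryaev. \emph{Limit Theorems for Stochastic
Processes}, 2nd edition. Springer, 2003.

\bibitem{P} E. Perkins. Local time is a semimartingale. \emph{Z. Wahrsch.
Verw. Gebiete} \textbf{60} (1982), 79--117.

\bibitem{RY} D. Revuz and M. Yor. \emph{Continuous Martingales and Brownian
Motion}, 3rd edition. Springer, 1999.

\bibitem{R1} J. Rosen. A stochastic calculus proof of the CLT for the $L^2$
modulus of continuity of local time. \emph{S\'eminaire de Probabilit\'es
XLIII}, Springer, 2011, 95--104.

\bibitem{R2} J. Rosen. A CLT for the third integrated moment of Brownian local
time increments. \emph{Stoch. Dyn.} \textbf{11} (2011), 5--48.

\bibitem{Y} M. Yor. Le drap brownien comme limite en loi des temps locaux
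lin\'eaires. \emph{S\'eminaire de Probabilit\'es XVII}, Lecture Notes in Math.
\textbf{986}, Springer, 1983, 89--105.

\end{thebibliography}

\end{document}
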